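\documentclass[a4paper, 12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\z{\mathbb Z}
\newcommand\D{\mathbb D}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\dist{\operatorname{dist}}

\title[H\"older approximation in arbitrary metric measure spaces]
{H\"older approximation of Besov and Triebel--Lizorkin functions in arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


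\begin{document}

\begin{abstract}
We prove that Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin functions on an arbitrary metric measure space can be corrected on a set of small content so that they become bounded and globally H\"older continuous, with a small change in norm. No doubling condition is assumed. We determine exactly the parameters for which this is possible in every space; for $p<1$ they include smoothness indices $s>1$. We also show that the estimates for the exceptional set are sharp. The main tool is a nonlinear smoothing operator that obeys pointwise bounds free of maximal functions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lusin's theorem can be strengthened in three ways when the function has some smoothness: the corrected function can be taken H\"older continuous, it can be kept close to the original one in norm, and the set where the two differ can be made small in a capacity or a content. For $W^{1,p}(\rn)$ this is due to Mal\'y \cite{Ma}. Higher order Sobolev spaces are treated by Bojarski, Haj\l asz and Strzelecki \cite{BHS}, and Euclidean Besov and Triebel--Lizorkin spaces by Hedberg and Netrusov \cite{HN}.

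In metric spaces, Haj\l asz \cite{H} approximated functions in $M^{1,p}(X)$ by Lipschitz functions, in norm and outside a set of small measure. His argument needs no doubling condition. The finer results, with a H\"older exponent $\beta$ and an exceptional set of small Hausdorff content, were obtained for doubling measures by Haj\l asz and Kinnunen \cite{HjKi}, and then extended in \cite{KiTu}, \cite{KP} and \cite{BK}.

The work closest to ours is that of Heikkinen and Tuominen \cite{HeTu} on the Haj\l asz--Besov spaces $N^s_{p,q}(X)$ and the Haj\l asz--Triebel--Lizorkin spaces $M^s_{p,q}(X)$ of \cite{KYZ}. They assume that the measure is doubling, that all spheres are nonempty, and that $s<1$ (or $s\le1$ for $M^s_{p,\infty}$). Their approximating function is $\beta$-H\"older continuous on bounded sets, and their exceptional set has small Netrusov--Hausdorff content $\cH^{(s-\beta)p,q/p}_R$ in the Besov case and small Hausdorff content $\cH_R^{(s-\beta)p,1}$ in the Triebel--Lizorkin case. Heikkinen, Koskela and Tuominen \cite{HKT} later proved density of locally Lipschitz functions and quasicontinuity without the assumption on spheres, again for doubling measures.

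\smallskip
Here we remove both hypotheses on the space, obtain global H\"older continuity, and find the exact range of the parameters. We only assume that balls have positive and finite measure. The exceptional set is measured by the neighbourhood content $\cN^{\kappa,\theta}_R$ of Definition \ref{contents}, which is comparable with $\cH^{\kappa,\theta}_R$ when the measure is doubling. We begin with Besov spaces.

\begin{theorem}\label{thm B}
Let $0<p,q<\infty$ and $0<\beta\le s$, and assume that
\begin{equation}\label{range}
s<1\qquad\text{or}\qquad (s-\beta)p<1-\beta .
\end{equation}
Every $u\in N^s_{p,q}(X)$ has a representative such that, for all $\eps,R>0$, there are an open set $\Omega$ and a function $v\in N^s_{p,q}(X)$ for which
\begin{enumerate}
\item $u=v$ at every point of $X\setminus\Omega$,
\item $v$ is bounded and $\beta$-H\"older continuous on the whole of $X$,
\item $\|u-v\|_{N^s_{p,q}(X)}<\eps$,
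\item $\cN^{(s-\beta)p,q/p}_R(\Omega)<\eps$.
\end{enumerate}
If $X$ is geometrically doubling, then $\cN$ may be replaced by $\cH$ in {\rm(4)}.
\end{theorem}

The Triebel--Lizorkin version includes the Haj\l asz spaces $M^{s,p}(X)=M^s_{p,\infty}(X)$.

\begin{theorem}\label{thm TL}
Let $0<p<\infty$, $0<q\le\infty$ and $0<\beta\le s$. Assume that \eqref{range} holds, or that $s=1$ and $q=\infty$.
Every $u\in M^s_{p,q}(X)$ has a representative such that, for all $\eps,R>0$, there are an open set $\Omega$ and a function $v\in M^s_{p,q}(X)$ for which
\begin{enumerate}
\item $u=v$ at every point of $X\setminus\Omega$,
\item $v$ is bounded and $\beta$-H\"older continuous on the whole of $X$,
\item $\|u-v\|_{M^s_{p,q}(X)}<\eps$,
\item $\cN^{(s-\beta)p,1}_R(\Omega)<\eps$.
\end{enumerate}
If $X$ is geometrically doubling, then $\cN$ may be replaced by $\cH$ in {\rm(4)}.
\end{theorem}

Geometric doubling is a condition on the metric alone, and it holds whenever $X$ carries a doubling measure. Thus the two theorems contain \cite[Theorems 1.1 and 1.2]{HeTu}; the choice of the representative is discussed in Remark \ref{medians}. For $p<1$, condition \eqref{range} reads $s<\beta+(1-\beta)/p$, and it allows $s>1$. The proof also gives the following result, which for doubling measures is essentially contained in \cite[Theorem 1.1]{HKT}.

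\begin{corollary}\label{density}
If $0<s<1$ and $0<p,q<\infty$, then bounded Lipschitz functions are dense in $N^s_{p,q}(X)$ and in $M^s_{p,q}(X)$.
\end{corollary}

No further parameters can be added to Theorems \ref{thm B} and \ref{thm TL}, even under the hypotheses of \cite{HeTu} on the space.

\begin{theorem}\label{sharp range}
Let $0<p<\infty$, $0<q\le\infty$, $0<\beta\le s$, and let $\cF$ be $N^s_{p,q}$ or $M^s_{p,q}$. Suppose that the pair $(\cF,\beta)$ is covered by neither Theorem \ref{thm B} nor Theorem \ref{thm TL}. Then there is a doubling measure $\mu$ on $\re$ such that $\chi_{(0,1)}$ belongs to $\cF(\re,\mu)$ but is not a norm limit of functions that are $\beta$-H\"older continuous on bounded sets.
\end{theorem}

Our last theorem concerns the size of $\Omega$. We call an open set $\Omega$ {\em $\beta$-exceptional for $u$} if $u$ agrees almost everywhere in $X\setminus\Omega$ with a function that is $\beta$-H\"older continuous on bounded sets.

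\begin{theorem}\label{sharp size}
Let $R>0$.
\begin{enumerate}
\item Let $(\cF,\beta)$ be covered by Theorem \ref{thm B} or \ref{thm TL}, with $\beta<s$, and let $n>(s-\beta)p$. Let $0<\theta<q/p$ in the Besov case and $0<\theta<1$ in the Triebel--Lizorkin case. There are a compactly supported $u\in\cF(\rn)$ and $\eps_0>0$ such that $\cH_R^{(s-\beta)p,\theta}(\Omega)\ge\eps_0$ for every $\beta$-exceptional set $\Omega$ for $u$.
\item If $0<s<1$ and $0<p<q<\infty$, there is $u\in N^s_{p,q}(\re)$ for which every $s$-exceptional set contains almost all of $(0,1)$.
\item There are a bounded complete space $X$ and a function $u$, which belongs to all spaces $N^s_{p,q}(X)$ and $M^s_{p,q}(X)$ with $p<\infty$, such that the following holds. If $\kappa>0$, or if $\kappa=0$ and $\theta\le1$, then $\cH^{\kappa,\theta}_R$ has a positive lower bound on the $\beta$-exceptional sets for $u$, for every $\beta>0$.
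\end{enumerate}
\end{theorem}

By (1), the second index of the content cannot be lowered when $\beta<s$, and consequently the codimension cannot be raised either. The case $\beta=s$, $q>p$ is included in Theorem \ref{thm B} but not in \cite{HeTu}. There the content does not control the measure, and (2) shows that this is unavoidable. By (3), the theorems are false in general spaces for contents defined by balls, which is why we use $\cN$.

\smallskip
The proofs in \cite{HjKi} and \cite{HeTu} rest on Whitney coverings and maximal functions, and these tools are not available without doubling. We replace them with two devices. First, a point is declared bad at a given scale only if the gradient is large on an entire ball around it, so that Chebyshev's inequality controls a neighbourhood of the bad set. Second, $u$ is smoothed by taking the supremum of $u-w$ over a ball, where $w$ bounds the oscillation of $u$, and averaging over the radius. The error is then controlled by the infimum of $w$ over the ball. For $s\ge1$, we average against a shifted Cantor measure, which makes the smoothed function nearly constant on most small balls. The envelope is related to McShane's extension formula \cite{Mc}, and random radii are a familiar tool in Lipschitz extension, see \cite{LN}. The space in Theorem \ref{sharp size}\,(3) is in the spirit of Davies' examples \cite{Da} of measures that are not approximable by balls.

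\smallskip
Section \ref{preliminaries} fixes the notation. Section \ref{lemmas} collects lemmas on sequences, contents and smoothing. Theorems \ref{thm B} and \ref{thm TL} and Corollary \ref{density} are proved in Section \ref{proofs}, and Theorems \ref{sharp range} and \ref{sharp size} in Section \ref{examples}.

\section{Notation and preliminaries}\label{preliminaries}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel regular outer measure such that $0<\mu(B(x,r))<\infty$ for all open balls $B(x,r)$. In particular, $\mu$ is $\sigma$-finite and sets of full measure are dense. We put
\[
B(A,r)=\bigcup_{x\in A}B(x,r)
\]
and $\dist(x,\emptyset)=\infty$. The space $X$ is {\em geometrically doubling} if each ball can be covered by a fixed number of balls of half its radius. The measure $\mu$ is {\em doubling} if $\mu(B(x,2r))\le c_D\,\mu(B(x,r))$ for all balls. Neither property is assumed unless we say so. Lebesgue measure is denoted by $|\cdot|$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

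\subsection{Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin spaces}
The following definitions are from \cite{KYZ}. Their relation to the classical spaces is described in \cite{KYZ} and \cite{GKZ}.

\begin{definition}
Let $s>0$ and let $u$ be measurable. We write $(g_k)_{k\in\z}\in\D^s(u)$, and call $(g_k)$ a {\em fractional $s$-gradient} of $u$, if the functions $g_k\ge0$ are measurable and, for $x,y$ outside a fixed null set,
\begin{equation}\label{frac grad}
|u(x)-u(y)|\le d(x,y)^s\big(g_k(x)+g_k(y)\big)\quad\text{when }2^{-k-1}\le d(x,y)<2^{-k}.
\end{equation}
\end{definition}

For $0<p<\infty$ and $0<q\le\infty$, let
\[
\|(g_k)\|_{\ell^q(L^p)}=\big\|(\|g_k\|_{L^p(X)})_k\big\|_{\ell^q},\qquad
\|(g_k)\|_{L^p(\ell^q)}=\big\|\,\|(g_k)_k\|_{\ell^q}\big\|_{L^p(X)} .
\]
To treat both scales at once, we let $(\cF,\cL)$ denote either $(N^s_{p,q},\ell^q(L^p))$ or $(M^s_{p,q},L^p(\ell^q))$.

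\begin{definition}
The space $\cF(X)$ consists of the measurable functions $u$ for which
\[
\|u\|_{\cF}=\|u\|_{L^p(X)}+\inf_{(g_k)\in\D^s(u)}\|(g_k)\|_{\cL}<\infty .
\]
\end{definition}
We use the word norm for quasinorms as well.

\subsection{Contents}
The first content below is the metric version, given in \cite{HeTu}, of a content of Netrusov \cite{Ne}. For its relation to Besov capacity, see \cite{Nu}.

\begin{definition}\label{contents}
Let $0\le\kappa<\infty$, $0<\theta,R<\infty$ and $E\subset X$. The {\em Netrusov--Hausdorff content} of $E$ is
\[
\cH^{\kappa,\theta}_R(E)=\inf\bigg[\sum_{i:\,2^{-i}\le R}\bigg(\sum_{j:\,2^{-i}\le r_j<2^{-i+1}}\frac{\mu(B(x_j,r_j))}{r_j^\kappa}\bigg)^\theta\bigg]^{1/\theta},
\]
with the infimum over countable coverings of $E$ by balls $B(x_j,r_j)$, $r_j\le R$. The {\em neighbourhood content} of $E$ is
\[
\cN^{\kappa,\theta}_R(E)=\inf\bigg[\sum_{i:\,2^{-i}\le R}\Big(2^{i\kappa}\mu\big(B(A_i,2^{-i})\big)\Big)^\theta\bigg]^{1/\theta},
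\]
with the infimum over all sequences of sets $A_i$, $2^{-i}\le R$, that cover $E$.
\end{definition}

For $\theta=1$, the first of these is the usual Hausdorff content of codimension $\kappa$. The only difference between the two contents is that $\cN$ measures the union of the balls of a given size, whereas $\cH$ adds up their measures.

\section{Lemmas}\label{lemmas}

The first lemma is a variant of \cite[Lemma 3.1]{HIT}.

\begin{lemma}\label{summing}
Let $(f_k)_{k\in\z}$ be a sequence of nonnegative measurable functions.
\begin{enumerate}
\item If $\delta>0$, then
\[
\Big\|\Big(\sum_{j\in\z}2^{-\delta|j-k|}f_j\Big)_k\Big\|_\cL\le C\|(f_k)\|_\cL .
\]
The same estimate holds for numerical sequences in $\ell^\theta$, $\theta>0$.
\item Suppose that the sets $\{f_k>0\}$ are disjoint. Then $\|(f_k)\|_\cL$ is the $\ell^q$-norm of $(\|f_k\|_{L^p})_k$ in the Besov case, and its $\ell^p$-norm in the Triebel--Lizorkin case. If $\cL=L^p(\ell^\infty)$, then {\rm(1)} holds also for $\delta=0$.
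\end{enumerate}
\end{lemma}

\begin{proof}
For $r=\min\{1,p,q\}$, the functional $\|\cdot\|_\cL^r$ is countably subadditive and invariant under shifts of the index. This gives (1) with $C^r=\sum_{i\in\z}2^{-\delta r|i|}$, and the same argument applies to $\ell^\theta$. Part (2) holds because at each point at most one $f_k$ is nonzero.
\end{proof}

If $\kappa>0$ or $\theta\le1$, then for all $t_i\ge0$ we have
\begin{equation}\label{elementary}
\sum_{2^{-i}\le R}t_i\le C\Big(\sum_{2^{-i}\le R}(2^{i\kappa}t_i)^\theta\Big)^{1/\theta},
\end{equation}
where $C=C(\kappa,R)$. For these parameters, therefore, both contents dominate a multiple of $\mu$.

\begin{lemma}\label{content lemma}
Let $\kappa\ge0$ and $\theta,R>0$.
\begin{enumerate}
\item If $X$ is geometrically doubling, then $\cH^{\kappa,\theta}_R\le C\cN^{\kappa,\theta}_R$.
\item If $\mu$ is doubling, then $\cN^{\kappa,\theta}_R\le C\cH^{\kappa,\theta}_R$.
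\item In any space, $\cN^{0,1}_R(U)\le4\mu(U)$ for open sets $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Take a maximal $2^{-i}$-separated subset of $A_i$. The balls of radius $2^{-i}$ centred at its points cover $A_i$, lie in $B(A_i,2^{-i})$ and have bounded overlap.

(2): Let $A_i$ be the union of the balls of a covering with $2^{-i}\le r_j<2^{-i+1}$. Then $B(A_i,2^{-i})$ lies in the union of the doubles of these balls.

(3): Let $\delta(x)=\dist(x,X\setminus U)$ and fix $i_0$ with $2^{-i_0}\le R$. The sets $A_{i_0}=\{\delta>2^{-i_0+1}\}$ and $A_i=\{2^{-i+1}<\delta\le2^{-i+2}\}$, $i>i_0$, cover $U$. We have $B(A_{i_0},2^{-i_0})\subset U$, and $B(A_i,2^{-i})\subset\{2^{-i}<\delta<2^{-i+3}\}$ for $i>i_0$. The latter sets lie in $U$, and no point belongs to more than three of them.
\end{proof}

\subsection{Smoothing by averaging over radii}
For a nondecreasing function $b\colon[1,5]\to\re$, let
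\[
V_p(b)=\sup\sum_j\big(b(t_j)-b(t_{j-1})\big)^p,
\]
where the supremum is over finite increasing sequences $(t_j)$ in $[1,5]$.

\begin{definition}
Let $r>0$. A Borel function $a\colon X\times[1,5]\to\re$ is an {\em $r$-profile} if
\[
a(y,t)\le a(x,t+h)\quad\text{whenever }d(x,y)\le hr\text{ and }1\le t\le t+h\le5 .
\]
\end{definition}

A profile is nondecreasing in $t$, and an $r$-profile is an $r'$-profile for each $r'<r$. The next lemma takes the place of the Poincar\'e inequality. The rounding in its proof is needed only for part (2), which is used when $s\ge1$.

\begin{lemma}\label{envelope}
Let $X_0\subset X$ be dense and let $r,p>0$. Assume that $u\colon X_0\to\re$ and $w\colon X_0\to(0,\infty)$ satisfy
\[
|u(y)-u(z)|\le w(y)+w(z)\quad\text{when }d(y,z)<10r .
\]
Then there is an $r$-profile $a$ such that
\begin{enumerate}
\item $|a(x,t)-u(z)|\le2w(z)$ for all $x\in X$, $t\in[1,5]$ and $z\in X_0\cap B(x,r)$,
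\item $V_p(a(x,\cdot))\le C(p)\,w(x)^p$ for all $x\in X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in X_0$, define $n(y)\in\z$ by $2^{n(y)}\le w(y)<2^{n(y)+1}$. Let $\underline u(y)$ be the largest element of $2^{n(y)}\z$ not exceeding $u(y)-w(y)$. Then $u-2w\le\underline u\le u-w$. Set
\[
a(x,t)=\sup\{\underline u(y):y\in X_0\cap B(x,tr)\}.
\]
For $y,z\in X_0\cap B(x,5r)$, the assumption gives $\underline u(y)\le u(z)+w(z)$. Hence
\begin{equation}\label{upper a}
a(x,5)\le u(z)+w(z)\quad\text{for }z\in X_0\cap B(x,5r).
\end{equation}
If $z\in X_0\cap B(x,r)$, then also $a(x,1)\ge\underline u(z)\ge u(z)-2w(z)$. This proves (1) and shows that $a$ is finite. The function $a$ is lower semicontinuous, and it is an $r$-profile by the triangle inequality.

To prove (2), fix $x\in X_0$ and let $a^*=a(x,5)$. The set
\[
\Sigma_n=2^n\z\cap[a^*-6\cdot2^n,a^*]
\]
has at most seven points. If $y\in X_0\cap B(x,5r)$, then $\underline u(y)\le a^*\le\underline u(y)+3w(y)$ by \eqref{upper a}, and so $\underline u(y)\in\Sigma_{n(y)}$. In the definition of $a(x,t)$, only points $y$ with $\underline u(y)\ge\underline u(x)$ matter. If such a point has $n(y)>n(x)$, then
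\[
\underline u(y)\in2^{n(x)}\z\cap[\underline u(x),a^*]\subset\Sigma_{n(x)} .
\]
It follows that $a(x,\cdot)$ takes its values in the closed set
\[
\Sigma=\{a^*\}\cup\bigcup_{n\le n(x)}\Sigma_n .
\]
Along an increasing sequence $(t_j)$, the nonzero increments of $a(x,\cdot)$ start from distinct points $\xi\in\Sigma$, and an increment that starts from $\xi$ is at most $a^*-\xi$. Therefore
\[
V_p(a(x,\cdot))\le\sum_{\xi\in\Sigma}(a^*-\xi)^p\le\sum_{n\le n(x)}7(6\cdot2^n)^p\le Cw(x)^p.\qedhere
\]
\end{proof}

Fix $0<\alpha\le1$. Let $\nu$ be the self-similar probability measure on $[0,1]$ generated, with equal weights, by the maps $t\mapsto2^{-1/\alpha}t$ and $t\mapsto1-2^{-1/\alpha}(1-t)$. It is a Cantor measure if $\alpha<1$ and Lebesgue measure if $\alpha=1$. The $i$th stage of the construction consists of $2^i$ intervals of length $2^{-i/\alpha}$ and mass $2^{-i}$. Consequently, for $0<h\le1$, the function $\zeta_h(\xi)=\nu([\xi-2h,\xi+2h])$ satisfies
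\begin{equation}\label{cantor}
\zeta_h\le Ch^\alpha\qquad\text{and}\qquad|\{\zeta_h>0\}|\le Ch^{1-\alpha}.
\end{equation}
For a nondecreasing $b\colon[1,5]\to\re$, a shift $\tau\in[0,1]$ and $h\in\{1,\frac12,\frac14,\dots\}$, define
\begin{align*}
S^\tau b&=\int b(2+\tau+t)\,d\nu(t),\\
D_h^\tau b&=\int\big(b(2+\tau+t+h)-b(2+\tau+t-h)\big)\,d\nu(t).
\end{align*}

\begin{lemma}\label{averaging}
With this notation, the following estimates hold.
\begin{enumerate}
\item If $a$ is an $r$-profile and $d(x,y)\le hr$, then
\[
|S^\tau a(x,\cdot)-S^\tau a(y,\cdot)|\le D^\tau_ha(x,\cdot).
\]
\item $D_h^\tau b\le Ch^\alpha\big(b(5)-b(1)\big)$.
\item If $0<p\le1$, then $\int_0^1(D^\tau_hb)^p\,d\tau\le Ch^{1-\alpha+\alpha p}\,V_p(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in[2,4]$, both $a(x,\xi)$ and $a(y,\xi)$ lie between $a(x,\xi-h)$ and $a(x,\xi+h)$. This gives (1).

Let $t_j=1+jh$ for $0\le j\le4/h$, and let $\Delta_j=b(t_j)-b(t_{j-1})$. By monotonicity, $b(\xi+h)-b(\xi-h)$ is at most the sum of those $\Delta_j$ for which $|t_j-\xi|\le2h$. Thus
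\[
D^\tau_hb\le\sum_j\Delta_j\,\zeta_h(t_j-2-\tau),
\]
and (2) follows from \eqref{cantor}. If $p\le1$, we also get
\[
\int_0^1(D^\tau_hb)^p\,d\tau\le\sum_j\Delta_j^p\int_\re\zeta_h(\xi)^p\,d\xi\le Ch^{\alpha p}h^{1-\alpha}V_p(b).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm B} and \ref{thm TL} - H\"older approximation}\label{proofs}

Let the parameters be as in Theorem \ref{thm B} or \ref{thm TL}, and put $\kappa=(s-\beta)p$. We fix two auxiliary exponents $\alpha$ and $\sigma$ as follows.
\begin{itemize}
\item[(I)] If $s<1$, or if $\cF=M^1_{p,\infty}$, let $\alpha=\sigma=1$.
\item[(II)] Otherwise $s\ge1$ and $(s-\beta)p<1-\beta$, which forces $\beta<1$ and $p<1$. Let $\alpha=\beta$, and let $\sigma$ be the midpoint of the interval $\big(s,\,\beta+(1-\beta)/p\big)$.
\end{itemize}
In both cases $\alpha\ge\beta$. Moreover $\sigma>s$, except that $\sigma=s$ for $\cF=M^1_{p,\infty}$.

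Theorems \ref{thm B} and \ref{thm TL} follow from Lemma \ref{content lemma}\,(1) and the next result, applied with a large $\lambda$.

\begin{theorem}\label{quantitative}
Let $\theta=q/p$ in the Besov case and $\theta=1$ in the Triebel--Lizorkin case. Every $u\in\cF(X)$ has a representative $u^*$ such that, for each $\lambda>0$, there are an open set $\Omega=\Omega_\lambda$ and a function $v=v_\lambda$ for which
\begin{enumerate}
\item $u^*=v$ in $X\setminus\Omega$,
\item $|v(x)|\le C\lambda$ and $|v(x)-v(y)|\le C\lambda\,d(x,y)^\beta$ for all $x,y\in X$,
\item $\|u-v\|_\cF\le C\|u\|_\cF$, and $\|u-v_\lambda\|_\cF\to0$ as $\lambda\to\infty$,
\item $\cN^{\kappa,\theta}_R(\Omega)\le C\lambda^{-p}\|u\|_\cF^p$ for every $R>0$.
\end{enumerate}
The constants depend only on $s,p,q,\beta$ and, in {\rm(4)}, on $R$.
\end{theorem}

\begin{proof}
We may assume that $\|u\|_{L^p}>0$. Choose $(g_k)\in\D^s(u)$ such that $\|(g_k)\|_\cL\le2\|u\|_\cF$ and $g_k>0$ everywhere. The latter can be achieved by adding a small positive element of $\cL$.
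\smallskip

\noindent{\sc Step 1:} Profiles of $u$. Define
\[
w_k=\sup_{j\ge k-4}2^{-js}g_j\quad\text{for }k\ge1,\qquad w_k=|u|+w_1\quad\text{for }k\le0,
\]
and let $f_k=2^{ks}w_k$. The sequence $(w_k)$ is nonincreasing. By Lemma \ref{summing},
\begin{equation}\label{norm f}
\|(f_k)\|_\cL\le C\|u\|_\cF .
\end{equation}
In particular, $\|w_k\|_{L^p}\to0$ as $k\to\infty$. Hence there is a set $X_0$ of full measure on which \eqref{frac grad} holds, $w_0<\infty$ and $w_k\to0$. We put $w_\infty=0$. For all $k\in\z$ and $x,y\in X_0$,
\begin{equation}\label{osc u}
|u(x)-u(y)|\le w_k(x)+w_k(y)\quad\text{if }d(x,y)<2^{-k+4}.
\end{equation}

For $k\ge1$, let $a_k$ be the $2^{-k}$-profile given by Lemma \ref{envelope} for $w=w_k$. For $k\le0$, let $a_k=0$. Since $w_k\ge|u|$ for $k\le0$, we have for every $k\in\z$
\begin{equation}\label{a close}
|a_k(x,t)-u(z)|\le2w_k(z)\quad\text{if }z\in X_0\cap B(x,2^{-k}),
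\end{equation}
and $V_p(a_k(x,\cdot))\le Cw_k(x)^p$ for $x\in X_0$. By \eqref{a close}, the function
\[
u^*(x)=\limsup_{k\to\infty}a_k(x,1)
\]
equals $u$ on $X_0$. This is our representative. We shall also use the finite, upper semicontinuous functions
\[
\omega_k(x)=\inf\{w_k(z):z\in X_0\cap B(x,2^{-k-1})\}.
\]
Note that $\omega_k\le w_k$ on $X_0$.
\smallskip

\noindent{\sc Step 2:} The exceptional set. Fix $\lambda>0$. For $k\in\z$, let
\[
G_k=\{z\in X_0:w_k(z)\le\lambda2^{-k\beta}\},\qquad E_k=\{x\in X:\dist(x,G_k)>2^{-k-2}\}.
\]
For $k<0$ we have $G_k\supset G_0$, and so $E_k\subset E_0$. Define
\[
\Omega=\bigcup_{k\ge0}E_k,\qquad
\rho(x)=\sup_{k\in\z}\min\big\{2^{-k-2},\big(\dist(x,G_k)-2^{-k-2}\big)_+\big\}.
\]
If $x\in X_0$, $K\in\z$ and $\lambda\ge2^{K\beta}w_0(x)$, then $x\in G_k$ for all $k\le K$, and hence $\rho(x)\le2^{-K-3}$. In particular, $\rho$ is finite on $X_0$. Being a supremum of $1$-Lipschitz functions, it is finite and $1$-Lipschitz on $X$. Clearly $\Omega=\{\rho>0\}$.

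We divide $X$ into the layers
\[
W_l=\{2^{-l-4}\le\rho<2^{-l-3}\},\quad l\in\z,\qquad W_\infty=X\setminus\Omega,
\]
and write $l(x)$ for the index of the layer that contains $x$. The bound for $\rho$ just obtained shows that
\begin{equation}\label{l to infty}
l(x)\to\infty\quad\text{as }\lambda\to\infty,\text{ for every }x\in X_0 .
\end{equation}
If $k\le l(x)+1$, then $\rho(x)<2^{-k-2}$, and so $\dist(x,G_k)<2^{-k-1}$. Therefore
\begin{equation}\label{good}
\omega_k(x)\le\lambda2^{-k\beta}\quad\text{for all $x\in X$ and all integers }k\le l(x)+1 .
\end{equation}

\noindent{\bf Proof of (4) - the content of $\Omega$:}
Let $e_k=2^{k\kappa}\mu(X\setminus G_k)$ for $k\ge0$. Fix $i_0\ge2$ with $2^{-i_0}\le R$, and cover $\Omega$ by $A_{i_0}=E_0\cup\dots\cup E_{i_0-2}$ and $A_i=E_{i-2}$, $i>i_0$. Since $B(E_k,2^{-k-2})$ does not meet $G_k$, we obtain
\begin{equation}\label{content e}
\cN^{\kappa,\theta}_R(\Omega)\le C\|(e_k)_{k\ge0}\|_{\ell^\theta}.
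\end{equation}
On $X_0\setminus G_k$ we have $f_k^p>\lambda^p2^{k\kappa}$. Hence $e_k\le\lambda^{-p}\|f_k\|_{L^p}^p$, and in the Besov case (4) follows from \eqref{content e} and \eqref{norm f}.

In the Triebel--Lizorkin case, the function $f^*=\sup_kf_k$ satisfies $\|f^*\|_{L^p}\le C\|u\|_\cF$. If $\beta<s$, then summing a geometric series gives
\[
\sum_{k\ge0}e_k\le\int_X\ \sum_{k\ge0:\ 2^{k\kappa}<(f^*/\lambda)^p}2^{k\kappa}\,d\mu\le C\lambda^{-p}\|f^*\|_{L^p}^p,
\]
and (4) follows from \eqref{content e}. For every $\beta\le s$ we have
\begin{equation}\label{Omega level}
\Omega\cap X_0\subset\{f^*>\lambda\}.
\end{equation}
If $\beta=s$, then (4) follows from \eqref{Omega level} and Lemma \ref{content lemma}\,(3).
\smallskip

\noindent{\sc Step 3:} Construction of $v$. Let $\eta_k(x,t)=1$ if $\rho(x)<t2^{-k-5}$, and $\eta_k(x,t)=0$ otherwise. Both $a_k$ and $\eta_k$ are $2^{-k-5}$-profiles. Put
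\[
b_k(x,t)=a_k(x,t)+4\omega_k(x)\eta_k(x,t),\qquad
P_k^\tau(x)=\sup_{h\in\{1,\frac12,\frac14,\dots\}}h^{-\sigma}D^\tau_hb_k(x,\cdot).
\]
The function $P_k^\tau(x)$ is Borel in $(x,\tau)$.
\smallskip

\noindent{\bf Claim 1:} There are shifts $\tau_k\in[0,1]$, $k\in\z$, such that
\begin{equation}\label{shifts}
\|P_k^{\tau_k}\|_{L^p(W_l)}\le C\|w_k\|_{L^p(W_l)}\quad\text{whenever }l-1\le k\le l+2 .
\end{equation}

\begin{proof}
Let $x\in X_0$. In case (I), inequality \eqref{a close} gives $b_k(x,5)-b_k(x,1)\le8w_k(x)$. By Lemma \ref{averaging}\,(2), $P^\tau_k(x)\le Cw_k(x)$ for every $\tau$, and any shifts will do.

In case (II) we have $p<1$, and so
\[
V_p(b_k(x,\cdot))\le V_p(a_k(x,\cdot))+(4\omega_k(x))^p\le Cw_k(x)^p .
\]
Since $1-\alpha+\alpha p-\sigma p>0$, Lemma \ref{averaging}\,(3) yields
\[
\int_0^1P^\tau_k(x)^p\,d\tau\le C\sum_hh^{1-\alpha+\alpha p-\sigma p}\,w_k(x)^p\le C_0w_k(x)^p .
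\]
By Fubini's theorem and Chebyshev's inequality, for each $l$ the set of those $\tau$ for which
\[
\int_{W_l}(P_k^\tau)^p\,d\mu>5C_0\int_{W_l}w_k^p\,d\mu
\]
has measure at most $1/5$. For a fixed $k$, only four values of $l$ occur in \eqref{shifts}. We choose $\tau_k$ outside the four corresponding sets.
\end{proof}

Define
\[
u_k(x)=S^{\tau_k}a_k(x,\cdot),\qquad\ph_k(x)=S^{\tau_k}\eta_k(x,\cdot).
\]
Then $u_k=0$ for $k\le0$. By \eqref{a close},
\begin{equation}\label{uk close}
|u_k(x)-u(z)|\le2w_k(z)\quad\text{if }z\in X_0\cap B(x,2^{-k}),
\end{equation}
and consequently
\begin{equation}\label{uk diff}
|u_{k+1}-u_k|\le4\omega_k\quad\text{on }X.
\end{equation}
The average $S^\tau$ involves only arguments in $[2,4]$. Hence $\ph_k(x)=1$ for $k<l(x)$ and $\ph_k(x)=0$ for $k>l(x)$, and always $0\le\ph_k\le1$. The approximating function is
\[
v=\sum_{k\in\z}\ph_k\,(u_{k+1}-u_k).
\]
The terms with $k<0$ vanish. By \eqref{uk diff} and \eqref{good}, the $k$th term is bounded by $4\lambda2^{-k\beta}$. Thus the series converges uniformly, $|v|\le C\lambda$, and
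\begin{equation}\label{v uk}
|v(x)-u_k(x)|\le C\lambda2^{-k\beta}\quad\text{for all integers }k\le l(x).
\end{equation}

If $x\in X\setminus\Omega$, then $|u_k(x)-a_k(x,1)|\le4\omega_k(x)\to0$ by \eqref{a close} and \eqref{good}. Together with \eqref{v uk}, this gives $v(x)=u^*(x)$ and proves (1). On $W_l$, $l\in\z$, the value of $v$ is a convex combination of $u_l$ and $u_{l+1}$. Hence, by \eqref{uk close} and (1),
\begin{equation}\label{error}
|u(x)-v(x)|\le2w_{l(x)}(x)\quad\text{for }x\in X_0 .
\end{equation}

\noindent{\bf Claim 2:} Let $l\in\z$, $x\in W_l$, $j\ge l+7$ and $d(x,y)<2^{-j}$. Then $|l(y)-l|\le1$ and, with $h=2^{l+7-j}$,
\begin{equation}\label{local}
|v(x)-v(y)|\le\sum_{k=l-1}^{l+2}D^{\tau_k}_hb_k(x,\cdot).
\end{equation}

\begin{proof}
Since $\rho$ is $1$-Lipschitz, $2^{-l-5}<\rho(y)<2^{-l-2}$. This gives $|l(y)-l|\le1$. Therefore the formula
\[
v=u_{l-1}+\sum_{k=l-1}^{l+1}\ph_k(u_{k+1}-u_k)
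\]
is valid at both $x$ and $y$. It follows that $v(x)-v(y)$ equals
\[
\sum_{k=l-1}^{l+1}\big(\ph_k(x)-\ph_k(y)\big)\big(u_{k+1}(x)-u_k(x)\big)
\]
plus a linear combination of the differences $u_k(x)-u_k(y)$, $l-1\le k\le l+2$, whose coefficients $\ph_{k-1}(y)-\ph_k(y)$ lie in $[-1,1]$. By \eqref{uk diff},
\[
|v(x)-v(y)|\le\sum_{k=l-1}^{l+2}\big(|u_k(x)-u_k(y)|+4\omega_k(x)|\ph_k(x)-\ph_k(y)|\big).
\]
As $d(x,y)\le h2^{-k-5}$ for $k\le l+2$, Lemma \ref{averaging}\,(1) applies to $a_k$ and $\eta_k$, and \eqref{local} follows.
\end{proof}

\noindent{\bf Proof of (2) - the H\"older continuity of $v$:}
Let $2^{-j-1}\le d(x,y)<2^{-j}$. By symmetry, we may assume that $l=l(x)\le l(y)$.

\noindent{\sc Case 1:} $j\le l+6$, which includes $l=\infty$. Let $k=j-6$. Since $B(x,2^{-k-1})\subset B(y,2^{-k})$, estimates \eqref{uk close} and \eqref{good} give
\[
|u_k(x)-u_k(y)|\le4\omega_k(x)\le4\lambda2^{-k\beta}.
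\]
Applying \eqref{v uk} at $x$ and at $y$, we obtain $|v(x)-v(y)|\le C\lambda2^{-j\beta}$.

\noindent{\sc Case 2:} $j\ge l+7$. By \eqref{a close} and the inequality $w_k\le w_{k-1}$, we have $a_k(x,5)-a_k(x,1)\le4\omega_{k-1}(x)$. Also $\eta_{l+2}(x,\cdot)=0$, because $\rho(x)\ge8\cdot2^{-l-7}$. Hence \eqref{good} shows that
\[
b_k(x,5)-b_k(x,1)\le C\lambda2^{-l\beta}\quad\text{for }l-1\le k\le l+2 .
\]
By Claim 2, Lemma \ref{averaging}\,(2) and the inequality $\alpha\ge\beta$,
\[
|v(x)-v(y)|\le C2^{(l-j)\alpha}\lambda2^{-l\beta}\le C\lambda2^{-j\beta}.
\]
This proves (2).
\smallskip

\noindent{\bf Proof of (3) - approximation in norm:}
For $l,j\in\z$, let
\[
F_l=\chi_{W_l}\sum_{k=l-1}^{l+2}P_k^{\tau_k},\qquad
H_j(x)=2w_{\max\{l(x),\,j-6\}}(x)+\sum_{l\le j-7}2^{(l+7-j)\sigma}F_l(x).
\]

\noindent{\bf Claim 3:} $(2^{(j+1)s}H_j)_{j\in\z}\in\D^s(u-v)$.

\begin{proof}
Let $x,y\in X_0$ satisfy $2^{-j-1}\le d(x,y)<2^{-j}$ and $l=l(x)\le l(y)$. It is enough to show that
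\begin{equation}\label{Hj}
|(u-v)(x)-(u-v)(y)|\le H_j(x)+H_j(y).
\end{equation}
If $j\le l+6$, then $H_j(x)=2w_{l(x)}(x)$ and $H_j(y)=2w_{l(y)}(y)$, so \eqref{Hj} follows from \eqref{error}. If $j\ge l+7$, then Claim 2 gives $l(y)\le j-6$ and
\[
|v(x)-v(y)|\le2^{(l+7-j)\sigma}F_l(x).
\]
Moreover, $|u(x)-u(y)|\le w_{j-6}(x)+w_{j-6}(y)$ by \eqref{osc u}. Adding these two estimates, we get \eqref{Hj}.
\end{proof}

Define
\[
f^\lambda_j(x)=2^{js}w_{\max\{l(x)-1,\,j\}}(x).
\]
Then $|u-v|\le2f_0^\lambda$ on $X_0$ by \eqref{error}, and
\[
2^{(j+1)s}H_j\le Cf^\lambda_{j-6}+C\sum_{l\in\z}2^{-(\sigma-s)|j-l|}\,2^{ls}F_l .
\]
The functions $F_l$ live on the disjoint sets $W_l$, and by \eqref{shifts},
\[
\|2^{ls}F_l\|_{L^p}\le C2^{ls}\|w_{l-1}\|_{L^p(W_l)}\le C\|f^\lambda_{l-1}\chi_{W_l}\|_{L^p}.
\]
By Lemma \ref{summing}\,(2), this implies $\|(2^{ls}F_l)\|_\cL\le C\|(f^\lambda_l)\|_\cL$. We now apply Lemma \ref{summing}\,(1) with $\delta=\sigma-s$; recall that $\delta=0$ occurs only for $\cL=L^p(\ell^\infty)$. Together with Claim 3, it yields
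\begin{equation}\label{final norm}
\|u-v\|_\cF\le C\|(f_j^\lambda)\|_\cL .
\end{equation}

Since $f_j^\lambda\le f_j\chi_\Omega$, the first part of (3) follows from \eqref{norm f}. By \eqref{l to infty}, $f_j^\lambda(x)\to0$ as $\lambda\to\infty$ for every $j$ and every $x\in X_0$. If $q<\infty$, the right-hand side of \eqref{final norm} tends to zero by dominated convergence. If $q=\infty$, we are in the Triebel--Lizorkin case, and by \eqref{Omega level} the right-hand side is at most $C\|f^*\chi_{\{f^*>\lambda\}}\|_{L^p}$, which also tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density}]
The assumption $\beta\le s$ was used above only in the proof of (4) and in the case $q=\infty$. The same construction with $\alpha=\sigma=\beta=1$ therefore gives bounded Lipschitz functions $v_\lambda$ that converge to $u$ in $\cF(X)$.
\end{proof}

\begin{remark}\label{medians}
In \cite{HeTu}, the measure is doubling and $u$ is represented by the upper limit, as $r\to0$, of its medians over $B(x,r)$. Theorem \ref{quantitative} holds for that representative too. For $k\ge0$, let $E_k'$ be the set of points $x$ such that $\mu(B(x,r)\setminus G_k)\ge\mu(B(x,r))/2$ for some $r\in(2^{-k-1},2^{-k}]$. If $x\notin E'_k$, then by \eqref{uk close} the medians over these balls are within $2\lambda2^{-k\beta}$ of $u_k(x)$. So the medians converge to $v(x)$ outside $\Omega\cup\bigcup_kE'_k$.

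By doubling, the Hardy--Littlewood maximal function of $\chi_{X\setminus G_k}$ exceeds some $c>0$ on $B(E_k',2^{-k+1})$. The weak type inequality then bounds the measure of this set by $C\mu(X\setminus G_k)$. Hence \eqref{content e} remains true when each $E_k$ is enlarged by the open set $B(E_k',2^{-k})$. In the Triebel--Lizorkin case with $\beta=s$, the union of the added sets has measure at most $C\mu(\{f^*>\lambda\})$, for the same reason.
\end{remark}

\section{Proof of Theorems \ref{sharp range} and \ref{sharp size} - sharpness}\label{examples}

\begin{proof}[Proof of Theorem \ref{sharp range}]
For $a>-1$, let $d\mu=\dist(x,\z)^a\,dx$. Then $\mu(B(x,r))$ is comparable with $r\max\{r,\dist(x,\z)\}^a$ for $r\le1$ and with $r$ for $r\ge1$. Hence $\mu$ is doubling. The function $u=\chi_{(0,1)}$ has the fractional $s$-gradient
\[
g_k=2^{(k+1)s}\chi_{\{x\in(0,1):\,\dist(x,\z)<2^{-k}\}},
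\]
for which
\begin{equation}\label{jump}
\|g_k\|_{L^p(\mu)}^p\le C2^{ksp}\min\{1,2^{-k(a+1)}\}.
\end{equation}

\noindent{\sc Case 1:} $\cF=N^s_{p,\infty}$. Take $a=sp-1$. Then $u\in\cF$ by \eqref{jump}. Let $v$ be continuous and let $(h_k)\in\D^s(u-v)$. For large $k$ and almost every $x\in(2^{-k-2},2^{-k-1})$,
\[
\tfrac12\le|(u-v)(x)-(u-v)(-x)|\le2^{-ks}\big(h_k(x)+h_k(-x)\big).
\]
This interval has $\mu$-measure $c2^{-ksp}$. Thus $\|h_k\|_{L^p(\mu)}\ge c$, with $c$ independent of $v$.
\smallskip

\noindent{\sc Case 2:} $\cF\ne N^s_{p,\infty}$. Now $s\ge1$ and $(s-\beta)p\ge1-\beta$, and if $q=\infty$, then $s>1$. Take $a=sp$. By \eqref{jump}, $\|g_k\|_{L^p(\mu)}$ decays geometrically as $|k|\to\infty$, and so $u\in\cF$. We show that if $v\in\cF$ is $\beta$-H\"older continuous on bounded sets, then $v=0$.

Let $(h_k)\in\D^s(v)\cap\cL$. Let $J$ and $J'$ be compact intervals in $\re\setminus\z$, with $J$ in the interior of $J'$. On $J'$, the measure $\mu$ is comparable with Lebesgue measure. For large $k$ and $r=2^{-k-1}$,
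\begin{equation}\label{quotient}
\int_J\frac{|v(x+r)-v(x)|}r\,dx\le C\int_{J'}\frac{\min\{r^\beta,r^sh_k(x)\}}r\,dx .
\end{equation}
Let $t=\min\{1,p\}$. Our assumptions give $\beta(1-t)+st\ge1$, so the integrand on the right is at most $h_k^t$. If $q<\infty$, then $\|h_k\|_{L^p(\mu)}\to0$, and the right-hand side of \eqref{quotient} tends to zero as $k\to\infty$. If $q=\infty$, then $h^*=\sup_kh_k\in L^p(\mu)$, and the integrand is at most $\min\{(h^*)^t,r^{s-1}h^*\}$. The right-hand side then tends to zero by dominated convergence.

Thus $v'=0$ on $\re\setminus\z$ in the sense of distributions. Since $v$ is continuous, it is constant, and since $v\in L^p(\mu)$, it vanishes.
\end{proof}

The first two parts of Theorem \ref{sharp size} use sums of bumps. Let $\kappa$ and $\sigma$ be as in Section \ref{proofs}, and let $Q_0=[0,1)^n$. Fix open cubes $Q_0'$ and $Q_0''$ whose closures are disjoint and lie in the interior of $Q_0$. There are functions $\psi\colon\rn\to[0,1]$ and $0\le\gamma\in L^p(\rn)$, both vanishing outside $Q_0$, such that $\psi=1$ on $Q_0'$, $\psi=0$ on $Q_0''$ and
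\[
|\psi(x)-\psi(y)|\le\min\{1,|x-y|^\sigma\}\big(\gamma(x)+\gamma(y)\big).
\]
In case (I), take a Lipschitz function $\psi$ and $\gamma=C\chi_{Q_0}$. In case (II) we have $\sigma p<1$, and we take $\psi=\chi_{Q_0'}$ and $\gamma=\dist(\cdot,\partial Q_0')^{-\sigma}\chi_{Q_0'}$. For a dyadic cube $Q$, we denote by $\psi_Q$, $\gamma_Q$, $Q'$ and $Q''$ the objects obtained by translating and dilating $Q_0$ onto $Q$.

Suppose that $0<k_1<k_2<\dots$ are integers and that $\cQ_m$ is a family of dyadic subcubes of $Q_0$ of side $2^{-k_m}$, with union $U_m$. Put $\lambda_m=\log(m+1)$ and
\begin{equation}\label{bumps}
u=\sum_{m\ge1}u_m,\qquad u_m=\lambda_m2^{-k_m\beta}\sum_{Q\in\cQ_m}\psi_Q .
\end{equation}
Then $u$ is bounded and compactly supported. Let $f_{k_m}=\lambda_m2^{k_m(s-\beta)}\sum_{Q\in\cQ_m}\gamma_Q$, and let $f_k=0$ for all other $k$. By scaling, $(C\sum_j2^{-\delta|j-k|}f_j)_k\in\D^s(u)$ for $\delta=\min\{s,\sigma-s\}$, and
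\begin{equation}\label{bump norm}
\|f_{k_m}\|_{L^p}^p=C\lambda_m^p2^{k_m\kappa}|U_m| .
\end{equation}

Assume in addition that
\begin{equation}\label{gap}
u(x)-u(y)\ge\tfrac12\lambda_m2^{-k_m\beta}\quad\text{for all $m$, }Q\in\cQ_m,\ x\in Q',\ y\in Q''.
\end{equation}
Let $\Omega$ be $\beta$-exceptional for $u$. Since $\lambda_m\to\infty$, for large $m$ and every $Q\in\cQ_m$ the set $\Omega$ must contain almost all of $Q'$ or almost all of $Q''$. Therefore
\begin{equation}\label{fraction}
|\Omega\cap U_m|\ge c_0|U_m|\quad\text{for all large }m,
\end{equation}
where $c_0=\min\{|Q_0'|,|Q_0''|\}$.

\begin{proof}[Proof of Theorem \ref{sharp size}]
(1): Let $t_m=m^{-1/\theta}$ and $k_0=0$. Since $0<\kappa<n$, we can choose integers $j_m$ and $k_m$ inductively so that $k_{m-1}\le j_m<k_m$ and
\[
2^{j_mn}\le t_m2^{k_m(n-\kappa)}<2^{(j_m+1)n},\qquad2^{(j_m-k_m)n}\le2^{-m-1}.
\]
Indeed, the first pair of inequalities determines $j_m$, and the other conditions hold when $k_m$ is large. Form $\cQ_m$ by selecting one dyadic cube of side $2^{-k_m}$ in each dyadic cube of side $2^{-j_m}$ that is contained in $Q_0\setminus(U_1\cup\dots\cup U_{m-1})$. The sets $U_m$ are disjoint, and $|U_m|\le2^{-m-1}$. Hence the number $N_m$ of cubes in $\cQ_m$ lies between $2^{j_mn-1}$ and $2^{j_mn}$, and it is comparable with $t_m2^{k_m(n-\kappa)}$.

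Define $u$ by \eqref{bumps}. By \eqref{bump norm}, $\|f_{k_m}\|_{L^p}^p\le C\lambda_m^pt_m$. This sequence belongs to $\ell^{\theta'}$ for every $\theta'>\theta$, so $u\in\cF(\rn)$ by Lemma \ref{summing}. As $u=u_m$ on $U_m$, condition \eqref{gap} holds.

A ball $B$ of radius $r$ meets at most $C(1+2^{j_mn}r^n)$ cubes of $\cQ_m$. Considering the cases $r\ge2^{-j_m}$ and $r<2^{-j_m}$ separately, we get
\begin{equation}\label{ball fraction}
\begin{aligned}
\frac{|B\cap U_m|}{|U_m|}&\le Cr^n+CN_m^{-1}\min\{1,(2^{k_m}r)^n\}\\
&\le Cr^n+Ct_m^{-1}r^{n-\kappa}\min\{(2^{k_m}r)^{\kappa-n},(2^{k_m}r)^\kappa\}.
\end{aligned}
\end{equation}
Cover a $\beta$-exceptional set $\Omega$ by balls with radii $r_j\le R$. Let $y_i$ be the sum of the numbers $r_j^{n-\kappa}$ over those $j$ for which $2^{-i}\le r_j<2^{-i+1}$, and let $\delta_0=\min\{\kappa,n-\kappa\}$. By \eqref{fraction}, \eqref{ball fraction} and \eqref{elementary},
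\[
c_0\le C_1\|(y_i)\|_{\ell^\theta}+Ct_m^{-1}\sum_i2^{-\delta_0|i-k_m|}y_i\quad\text{for all large }m.
\]
If $C_1\|(y_i)\|_{\ell^\theta}\le c_0/2$, then Lemma \ref{summing}\,(1) gives $(t_m)\in\ell^\theta$, which is false. Thus $\|(y_i)\|_{\ell^\theta}>c_0/(2C_1)$ for every such covering, and (1) follows.
\smallskip

(2): Let $n=1$ and $\beta=s$, so that $\psi$ is Lipschitz. List all dyadic subintervals of $[0,1)$ as $U_1,U_2,\dots$ in order of decreasing length; then $|U_m|\le2/m$. Let $\cQ_m$ consist of all dyadic subintervals of $U_m$ of length $2^{-k_m}$. Since $0<s<1$, we can let $k_m$ grow so fast that both
\[
2^{-k_m}\operatorname{Lip}(u_1+\dots+u_{m-1})\qquad\text{and}\qquad\sum_{i>m}\sup u_i
\]
are at most $\frac14\lambda_m2^{-k_ms}$. Then \eqref{gap} holds. By \eqref{bump norm}, $\|f_{k_m}\|_{L^p}^p\le C\lambda_m^p/m$, and so $u\in N^s_{p,q}(\re)$ because $q>p$. By \eqref{fraction}, an $s$-exceptional set occupies a fixed fraction of every sufficiently short dyadic subinterval of $[0,1)$. The Lebesgue density theorem completes the proof.
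\smallskip

(3): Consider a tree whose root $o$ has infinitely many children $o_1,o_2,\dots$. For $k\ge1$, each vertex of generation $k$ in the branch of $o_m$ has $2^{m+k}$ children. The edges between generations $k-1$ and $k$ have length $2^{-k}$. Let $X$ be the completion of the vertex set in the path metric. It consists of the vertices and the ends of the tree, and its diameter is $2$. A vertex $y$ of generation $k\ge1$ is at distance $2^{-k}$ from its parent, and also from every point of the set $Z_y$ of ends below $y$.

Let $Y_m$ consist of $o_m$ and all vertices and ends below it. Let $\nu_m$ be the probability measure on $Z_{o_m}$ that divides its mass equally among the children of each vertex. Define $\mu$ by
\[
\mu(\{o\})=1,\qquad\mu(\{y\})=2^{-m-k}\nu_m(Z_y),\qquad\mu|_{Z_{o_m}}=2^{-m}\nu_m,
\]
where $y$ is a vertex of generation $k$ in $Y_m$. Then $\mu(Y_m)=2^{1-m}$, and all balls have positive and finite measure. Moreover, the parent of a vertex $y\in Y_m$ has measure at least $\nu_m(Z_y)$.

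We claim that
\begin{equation}\label{davies}
\nu_m(B)\le\mu(B)\quad\text{for every ball $B=B(z,r)$ and every }m .
\end{equation}
We may assume that $B\cap Z_{o_m}$ has at least two points. Let $y$ be the last common ancestor of all its points, and let $k$ be the generation of $y$. The ball contains ends below two different children of $y$, and the path from $z$ to at least one of them passes through $y$. Hence $r>d(z,y)+2^{-k}$, so that $B$ contains the parent of $y$. Thus $\mu(B)\ge\nu_m(Z_y)\ge\nu_m(B)$.

Let $u=\sum_mm\chi_{Y_m}$. Then $u\in L^p(X)$ for all $p<\infty$. Since $u(x)=u(y)$ when $d(x,y)<1/2$, we obtain a fractional $s$-gradient by setting $g_k=2^su$ for $-2\le k\le0$ and $g_k=0$ otherwise. So $u$ belongs to all the spaces in question.

A H\"older continuous function on $X$ is bounded. Hence a $\beta$-exceptional set $\Omega$ contains almost all of $Y_m$ for large $m$, and then $\nu_m(\Omega)=1$. By \eqref{davies}, every covering of $\Omega$ by balls $B_j$ satisfies $\sum_j\mu(B_j)\ge1$. The lower bound for $\cH^{\kappa,\theta}_R(\Omega)$ now follows from \eqref{elementary}.
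\end{proof}

\end{document}
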